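\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[A short proof of the Brech--Koszmider theorem]
{A short proof of the Brech--Koszmider theorem on $\ell_\infty$-sums and $\ell_\infty/c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brech and Koszmider showed that after adding at least $\omega_2$ Cohen reals to a model of the continuum hypothesis, $\ell_\infty/c_0$ contains no isomorphic copy of $\ell_\infty(c_0(\omega_2))$, and hence is not isomorphic to any space $\ell_\infty(X)$. We give a short, self-contained proof of this theorem. It combines a gliding hump construction with the fact that each real of a Cohen extension is added by a countable forcing. No $\Delta$-systems, free sets or automorphisms of the forcing are needed.
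\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Drewnowski and Roberts \cite{DR}, the Continuum Hypothesis (CH) makes the spaces $\ell_\infty/c_0$ and $\ell_\infty(\ell_\infty/c_0)$ isomorphic. Brech and Koszmider \cite{BK} showed that ZFC alone does not. They proved that if $\kappa\geq\omega_2$ is any cardinal and $\kappa$ Cohen reals are added to a model of CH, then in the extension $\ell_\infty/c_0$
\begin{enumerate}[(a)]
\item contains no isomorphic copy of $\ell_\infty(c_0(\omega_2))$,
\item contains no isomorphic copy of $\ell_\infty(c_0(\cc))$,
\item contains no isomorphic copy of $\ell_\infty(\ell_\infty/c_0)$,
\item is isomorphic to no space of the form $\ell_\infty(X)$,
\item is not isomorphic to $\ell_\infty(\ell_\infty/c_0)/c_0(\ell_\infty/c_0)$.
\end{enumerate}
The purpose of this note is to give a simpler proof, in the same generality.

As in \cite{BK}, everything reduces to (a). In these models $\cc\geq\omega_2$, which gives (b). An almost disjoint family of cardinality $\cc$ yields a copy of $c_0(\cc)$ in $\ell_\infty/c_0$, which gives (c). Every space $\ell_\infty(X)$ is isometric to its own $\ell_\infty$-sum, so (c) implies (d). Repeating each term of a sequence infinitely often embeds $\ell_\infty(X)$ isometrically into $\ell_\infty(X)/c_0(X)$, so (c) also implies (e).

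The proof of (a) in \cite{BK} has two stages. First, a recursion of length $\omega_1$ and Hajnal's free set theorem put an embedding into a normal form on a family of clopen subsets of $\N^*=\beta\N\setminus\N$. Then two rounds of $\Delta$-systems, isomorphisms of names, a second use of the free set theorem and a construction of symmetric conditions produce many disjointly supported vectors whose images are bounded away from zero at a common point. Brech and Koszmider credit the idea of this stage to an argument of A.~Dow on retracts of $\N^*$. G\l odkowski and Koszmider \cite{GK} later used the same forcing method for $*$-embeddings into the Calkin algebra. We know of no other proof of (a).

We also look for such vectors, but we find them one at a time. A gliding hump construction, which needs no normal form, gives a vector meeting any countably many requirements of a certain kind. A basic property of Cohen forcing shows that the vectors already chosen impose only countably many requirements on the next one.

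That property, item (3) of Lemma \ref{cohen}, is well known. It is Lemma 2.2 of Stepr\=ans \cite{St} (in \cite{FG} it is attributed to Shelah and Stepr\=ans), and we include its short proof, following Dow and Hart \cite[Lemma 2.2]{DH}. The technique of diagonalizing against the resulting countable family inside a model of size $\omega_1$ can be seen in \cite[Theorem 3.1]{DH}. From \cite{BK} we keep the sets $B_f$, the counting argument of Lemma \ref{tail} and the final norm estimate. What is new is the notion of largeness in Section 2, together with Lemmas \ref{hump} and \ref{induction}, which replace both stages described above.

Section 2 is carried out in ZFC. Section 3 contains the lemma on Cohen forcing and the proof of (a). From the theory of forcing we assume only the basic facts on the countable chain condition, nice names and products \cite[Chapters VII and VIII]{Ku}.

We use the following notation. The points of $\N^*$ are the free ultrafilters on $\N$. If $y\in\ell_\infty/c_0$ is represented by $x\in\ell_\infty$ and $u\in\N^*$, then $y(u)$ is the limit of $x$ along $u$; thus $\|y\|=\max_{u\in\N^*}|y(u)|$. The vector $1_{n,\alpha}\in\ell_\infty(c_0(\omega_2))$ has value $1$ at the coordinate $(n,\alpha)\in\N\times\omega_2$ and value $0$ elsewhere. The \emph{support} of $f\in\ell_\infty(c_0(\omega_2))$ is the countable set
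$$\{\alpha<\omega_2: f(n)(\alpha)\neq0\text{ for some }n\in\N\},$$
and $f$ \emph{lies above} $\beta$ if every element of its support is greater than $\beta$. If $f_1,\dots,f_m$ are disjointly supported unit vectors, then every combination of them with coefficients of modulus one is a unit vector. Hence
\begin{equation}\label{sum}
|\mu(f_1)|+\dots+|\mu(f_m)|\leq\|\mu\|\qquad\text{for every }\mu\in\ell_\infty(c_0(\omega_2))^*.
\end{equation}

\section{Facts on operators from $\ell_\infty(c_0(\omega_2))$ into $\ell_\infty/c_0$}

\begin{lemma}\label{tail}
For every $\mu\in\ell_\infty(c_0(\omega_2))^*$ there is $\beta<\omega_2$ such that $\mu(f)=0$ whenever $f$ lies above $\beta$.
\end{lemma}

\begin{proof}
Otherwise, as supports are countable, there are uncountably many disjointly supported unit vectors $f$ with $\mu(f)\neq0$. For some $\varepsilon>0$ infinitely many of them satisfy $|\mu(f)|>\varepsilon$, contrary to (\ref{sum}).
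\end{proof}

For the rest of this section let $T:\ell_\infty(c_0(\omega_2))\rightarrow\ell_\infty/c_0$ be a bounded linear operator such that
\begin{equation}\label{below}
\|T(1_{n,\alpha})\|>1\qquad\text{for all }(n,\alpha)\in\N\times\omega_2.
\end{equation}
Fix $u_{n,\alpha}\in\N^*$ with $|T(1_{n,\alpha})(u_{n,\alpha})|>1$. For each $f$ choose $x_f\in\ell_\infty$ representing $T(f)$ and put $B_f=\{k\in\N:|x_f(k)|>1\}$. For every $u\in\N^*$ we then have
\begin{equation}\label{level}
|T(f)(u)|>1\ \Longrightarrow\ B_f\in u\ \Longrightarrow\ |T(f)(u)|\geq1.
\end{equation}

Call $A\subseteq\N$ \emph{$\beta$-large} if the set
$$\{n\in\N: A\in u_{n,\alpha}\text{ for some }\alpha>\beta\}$$
is infinite. This property is preserved when $A$ is enlarged or $\beta$ is decreased. Call $A$ \emph{large} if it is $\beta$-large for every $\beta<\omega_2$, and \emph{small} otherwise. Thus $\N$ is large and finite sets are small.

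\begin{lemma}\label{hump}
For every $\beta<\omega_2$ and every sequence $s\in\wp(\N)^\N$ there is a unit vector $g$ lying above $\beta$ such that $A\cap B_g$ is $\beta$-large for each large term $A$ of $s$.
\end{lemma}

\begin{proof}
Let $(A_i)_{i\in\N}$ list the set $\N$ and the large terms of $s$, each infinitely often. By recursion on $i$ we choose $n_i\in\N$, ordinals $\alpha_i,\beta_i<\omega_2$ and a sign $\varepsilon_i=\pm1$ so that, writing $u_i=u_{n_i,\alpha_i}$ and $g_i=\sum_{j\leq i}\varepsilon_j1_{n_j,\alpha_j}$, we have
\begin{enumerate}[(i)]
\item $A_i\in u_i$, $\alpha_i>\beta$, and $n_i>n_j$, $\alpha_i>\beta_j$ for all $j<i$,
\item $T(f)(u_i)=0$ whenever $f$ lies above $\beta_i$,
\item $|T(g_i)(u_i)|>1$.
\end{enumerate}
A pair $(n_i,\alpha_i)$ satisfying (i) exists because $A_i$ is large. Lemma \ref{tail} then gives $\beta_i$. One of the two signs satisfies (iii), because $|T(1_{n_i,\alpha_i})(u_i)|>1$ and $\max(|a+b|,|a-b|)\geq|b|$ for all scalars $a,b$.

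Since the $n_i$ are distinct, the coordinatewise sum $g=\sum_{i\in\N}\varepsilon_i1_{n_i,\alpha_i}$ is a unit vector of $\ell_\infty(c_0(\omega_2))$, and it lies above $\beta$. For each $i$ the vector $g-g_i$ lies above $\beta_i$, so $|T(g)(u_i)|=|T(g_i)(u_i)|>1$. By (\ref{level}) and (i) we get $A_i\cap B_g\in u_{n_i,\alpha_i}$. Each large term of $s$ equals $A_i$ for infinitely many $i$, so the lemma follows.
\end{proof}

\section{The argument in the Cohen model}

Throughout this section $V$ is a model of CH and $\kappa\geq\omega_2$. For $I\subseteq\kappa$ in $V$, let $\PP_I$ be the forcing of finite partial functions from $I$ into $2$. We fix a filter $G$ which is $\PP_\kappa$-generic over $V$, and work in $V[G]$ unless stated otherwise. By the countable chain condition, cardinals are preserved, and a nice name for a subset of $\N$ involves only countably many coordinates from $\kappa$. The same holds for elements of $\wp(\N)^\N$, viewed as subsets of $\N\times\N$.

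\begin{lemma}\label{cohen}
Let $\cS\subseteq\wp(\N)$ have cardinality at most $\omega_1$ and let $\Phi:\wp(\N)^\N\rightarrow\wp(\N)$ be any function. There is a model $W=V[G\cap\PP_I]$ such that
\begin{enumerate}[\rm(1)]
\item $\wp(\N)\cap W$ and $\wp(\N)^\N\cap W$ have cardinality at most $\omega_1$,
\item $\cS\subseteq W$, and $\Phi(s)\in W$ for every $s\in\wp(\N)^\N\cap W$,
\item for every $B\subseteq\N$ in $V[G]$ there is $s\in\wp(\N)^\N\cap W$ such that whenever $B\subseteq C\in\wp(\N)\cap W$, some term $A$ of $s$ satisfies $B\subseteq A\subseteq C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix names for $\Phi$ and for a sequence $(S_\xi)_{\xi<\omega_1}$ of subsets of $\N$ in which all members of $\cS$ appear. Let $p\in G$ force that they name objects of these kinds. In $V$ we build an increasing chain $(I_\xi)_{\xi<\omega_1}$ of subsets of $\kappa$ of cardinality at most $\omega_1$, starting from $\emptyset$ and taking unions at limits. Given $I_\xi$, by CH there are at most $\omega_1^\omega=\omega_1$ nice $\PP_{I_\xi}$-names $\dot s$ for elements of $\wp(\N)^\N$. For each of them choose a nice name which $p$ forces to equal $\dot\Phi(\dot s)$, and choose one more which $p$ forces to equal $\dot S_\xi$. Add the coordinates involved in the chosen names to $I_\xi$ to obtain $I_{\xi+1}$. Let $I=\bigcup_{\xi<\omega_1}I_\xi$. Every nice $\PP_I$-name for an element of $\wp(\N)^\N$ is a $\PP_{I_\xi}$-name for some $\xi$, so (1) and (2) hold.

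For (3), take a countable $J\subseteq\kappa$ in $V$ such that $B$ has a $\PP_J$-name. Then $B\in W[H]$, where $H=G\cap\PP_{J\setminus I}$ is generic over $W$ for the countable forcing $\PP_{J\setminus I}$. Let $\dot B\in W$ be a $\PP_{J\setminus I}$-name for $B$. In $W$, let $s$ enumerate the sets
$$A_q=\{k\in\N: q\text{ does not force }\check k\notin\dot B\},\qquad q\in\PP_{J\setminus I}.$$
If $B\subseteq C\in\wp(\N)\cap W$, then some $q\in H$ forces $\dot B\subseteq\check C$. This gives $A_q\subseteq C$, while $q\in H$ gives $B\subseteq A_q$.
\end{proof}

\begin{lemma}\label{induction}
Let $T$ be as in Section 2 and let $m\geq0$. For every $\beta<\omega_2$ and every family $\cS$ of at most $\omega_1$ small sets, there are disjointly supported unit vectors $f_1,\dots,f_m$ lying above $\beta$ such that $B_{f_1}\cap\dots\cap B_{f_m}$ is not included in any member of $\cS$.
\end{lemma}

\begin{proof}
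We use induction on $m$. For $m=0$ the intersection is understood to be $\N$, which is large. Assume the statement for $m$, and let $\beta$ and $\cS$ be given. Since $|\cS|\leq\omega_1$, we may increase $\beta$ so that no member of $\cS$ is $\beta$-large.

For each $s\in\wp(\N)^\N$ let $g_s$ be given by Lemma \ref{hump} for $\beta$ and $s$. Let $W$ be given by Lemma \ref{cohen} for $\cS$ and $\Phi(s)=B_{g_s}$. By (1) there is $\gamma$ with $\beta<\gamma<\omega_2$ which bounds the supports of all $g_s$ with $s\in W$. Again by (1), we may apply the inductive hypothesis to $\gamma$ and the family of all small sets which belong to $W$. We obtain disjointly supported unit vectors $f_1,\dots,f_m$ lying above $\gamma$ such that, for $B=B_{f_1}\cap\dots\cap B_{f_m}$,
\begin{equation}\label{supersets}
\text{every }A\in\wp(\N)\cap W\text{ which includes }B\text{ is large.}
\end{equation}
Take $s\in W$ as in (3) for this $B$, and put $f_{m+1}=g_s$. This vector lies above $\beta$, and by the choice of $\gamma$ its support is disjoint from those of $f_1,\dots,f_m$.

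Suppose that $B\cap B_{g_s}\subseteq S$ for some $S\in\cS$. The set $C=S\cup(\N\setminus B_{g_s})$ includes $B$, and it belongs to $W$ by (2). So $B\subseteq A\subseteq C$ for some term $A$ of $s$. By (\ref{supersets}) the set $A$ is large, and hence $A\cap B_{g_s}$ is $\beta$-large by the choice of $g_s$. But $A\cap B_{g_s}\subseteq S$ and $S$ is not $\beta$-large, a contradiction.
\end{proof}

\begin{theorem}[Brech and Koszmider]\label{main}
If $V$ satisfies CH, $\kappa\geq\omega_2$ and $G$ is $\PP_\kappa$-generic over $V$, then in $V[G]$ the space $\ell_\infty/c_0$ contains no isomorphic copy of $\ell_\infty(c_0(\omega_2))$.
\end{theorem}

\begin{proof}
Suppose that $T:\ell_\infty(c_0(\omega_2))\rightarrow\ell_\infty/c_0$ is an isomorphic embedding. After multiplying it by a constant we have (\ref{below}). Apply Lemma \ref{induction} with $m>\|T\|$, with $\beta=0$ and with the family of finite subsets of $\N$ as $\cS$. The resulting set $B_{f_1}\cap\dots\cap B_{f_m}$ is infinite, so it belongs to some $u\in\N^*$. Now (\ref{level}) and (\ref{sum}) give
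$$m\leq|T(f_1)(u)|+\dots+|T(f_m)(u)|\leq\|T\|,$$
a contradiction.
\end{proof}

Since forcing was used only in Lemma \ref{cohen}, the proof also gives an axiomatic version of the theorem, something asked for in the introduction of \cite{BK}. By \cite[Corollary 2.2]{FG}, the principle SEP of Juh\'asz and Kunen \cite{JK} is equivalent to the following statement. For all sufficiently large regular $\chi$, every subset of $H(\chi)$ of cardinality $\omega_1$ is included in some $M\prec H(\chi)$ of cardinality $\omega_1$ such that
\begin{itemize}
\item every countable subset of $M$ is included in a countable element of $M$,
\item for every $B\subseteq\N$, the family $\wp(B)\cap M$ has a countable cofinal subfamily.
\end{itemize}
If $\cS\cup\{\Phi\}\subseteq M$, then $W=M$ satisfies (1) and (2), and it satisfies (3) by the two properties above, applied to $\N\setminus B$. Moreover $M$ contains the terms of its sequences and $\wp(\N)\cap M$ is a Boolean algebra. The proof of Lemma \ref{induction} uses nothing else about $W$. Hence SEP implies (a), and SEP together with the negation of CH implies (a)--(e).

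\end{document}
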